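\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\eps}{\boldsymbol{\varepsilon}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{arg\,min}

\title[Uniform Control of Neighbourhood Regression]{Uniform Control of Penalized Neighbourhood Regression by Resampling and Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aragam, Amini and Zhou proved support recovery and deviation bounds for penalized least-squares estimates of a Gaussian directed acyclic graph (DAG), valid for all $p!$ orderings of the variables at once. We give short proofs of both theorems. For support recovery, resampling one residual turns all neighbourhood regressions with the same population coefficients into restrictions of one ordinary regression. For the deviation bounds, a single concentration inequality for the design handles every neighbourhood, once coefficient vectors are randomly rounded to sparse ones. This inequality also gives exact recovery under the minimax concave penalty, and the argument extends to the $\ell_0$ penalty and to subgaussian data. We correct a combinatorial factor in the support theorem and show by example that a correction is necessary.
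\end{abstract}

\maketitle

\section{Introduction}

A score-based method learns a directed acyclic graph by solving
\begin{equation}\label{eq:est}
\widehat B\in\argmin_{B\in\mathbb D_p}Q(B),
\end{equation}
where $\mathbb D_p$ is the set of weighted adjacency matrices of DAGs on $p$ nodes and $Q$ is a penalized loss. The ordering of the nodes in $\widehat B$ is chosen by the data, so it is natural to seek guarantees that hold for every ordering. \citet{aaz}, henceforth AAZ, obtained two such guarantees for $p\gg n$, one on supports and one on estimation error. Our purpose is to prove them simply.

\subsection{Background}
Let $\X\in\R^{n\times p}$, $p\ge2$, have independent rows distributed as $X\sim\mathcal N_p(0,\Sigma)$. The score is
\begin{equation}\label{eq:score}
Q(B)=\frac1{2n}\norm{\X-\X B}_F^2+\rho_\lambda(B),
\qquad \rho_\lambda(B)=\sum_{i,j}\rho_\lambda(|B_{ij}|).
\end{equation}
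For a fixed ordering, minimizing $Q$ amounts to regressing each variable on a set of others. There are $p2^{p-1}$ such \emph{neighbourhood regressions}, too many for a direct union bound.

\subsection{Motivation}
AAZ organize the neighbourhoods into lattices, reduce each lattice to its largest member, and apply fixed-design theory to those members. This suggests two questions.
\begin{enumerate}
\item \emph{Support recovery.} Can the neighbourhood problems be compared directly with the standard regression that appears in the final bound?
\item \emph{Deviation bounds.} Is any union bound over neighbourhoods needed?
\end{enumerate}
The answers are yes and no, respectively. Sections~\ref{sec:prelim} and~\ref{sec:nhbd} fix the setting. Section~\ref{sec:results} states the two theorems and Section~\ref{sec:app} applies the method to \eqref{eq:est}. A comparison and extensions follow in Sections~\ref{sec:comp} and~\ref{sec:disc}. The proofs are in Section~\ref{sec:proofs}, and the Appendix treats three side issues.

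\subsection{Previous work}
\citet{vdgb} analyzed the $\ell_0$-penalized likelihood in this model. The closest work is AAZ, from which we keep two ideas: grouping neighbourhoods by their population coefficients, and the observation that correct selection survives the removal of irrelevant predictors. The lattices were studied further by \citet{lattice}, and \citet{aaz19} bounded the sample complexity of score-based learning in terms of the largest Markov blanket.

Several other ingredients have precedents. Deducing bounds for all submodels from one event on the sample covariance is the approach of \citet{kuch} to ordinary least squares; \citet{shin} likewise avoid a union over predictor sets for the lasso. Lemma~\ref{lem:curv} is an inequality of the type found by \citet{rwy}, and its proof by Maurey's sampling argument is that of \citet{oliveira}. Inequality \eqref{eq:null} is a form of the null-consistency condition of \citet{zz}, and we use it as they and AAZ do. We prove it by a standard Bernoulli rounding \citep[e.g.][]{dey}. That step is related to the known exactness of capped-$\ell_1$ surrogates for $\ell_0$ \citep{lethi,soubies}. Our treatment of the minimax concave penalty follows the usual comparison with the oracle fit \citep{zhang,lw,fz}.

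\subsection{Contributions}
\begin{enumerate}
\item \emph{Support recovery} (Theorem~\ref{thm:supp}) is proved by one coupling, for an arbitrary separable regularizer. The factor $p\binom pd$ printed in AAZ comes from a miscount and makes their inequality false in general (Proposition~\ref{prop:counter}). We prove it with the correct count.
\item \emph{Deviation bounds} (Theorem~\ref{thm:dev}) are proved for the full class of concave regularizers in AAZ, with explicit constants. The only result imported is the classical bound on the singular values of a Gaussian matrix.
\item \emph{Score-based learning} (Theorem~\ref{thm:mcp}) then follows without appeal to any theorem on model selection.
\end{enumerate}

\subsection*{Notation and terminology}
We write $[p]_j=\{1,\dots,p\}\setminus\{j\}$, $\x_k$ for the $k$th column of $\X$, and $e_k$ for the $k$th unit vector. The vector $u_T$ is $u$ with the entries outside $T$ set to zero. Matrices are treated as vectors in $\norm{\cdot}_q$. On $\R^n$ we use $\ip{y,z}_n=y^\top z/n$ and its norm $\norm{\cdot}_n$; on $\R^p$ we use $\norm u_\Sigma^2=u^\top\Sigma u$. Throughout, $\sigma^2=\max_k\Sigma_{kk}$, $r$ is the least eigenvalue of $\Sigma$, and $\rho=\rho_\lambda$. Note that $r\le\sigma^2$. A statement about a minimizer is asserted for every minimizer.

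\section{Preliminaries}\label{sec:prelim}

A permutation $\pi$ gives node $j$ the candidate parents
\[
S_j(\pi)=\{k:\pi^{-1}(k)>\pi^{-1}(j)\}.
\]
Let $\mathbb D_p[\pi]$ consist of the matrices whose $j$th column is supported in $S_j(\pi)$ for each $j$. The population DAG $\widetilde B(\pi)\in\mathbb D_p[\pi]$ has as its $j$th column $\widetilde\beta_j(\pi)$ the coefficients of the $L^2$ projection of $X_j$ on $(X_k)_{k\in S_j(\pi)}$. A \emph{restricted minimizer} $\widehat B(\pi)$, with columns $\widehat\beta_j(\pi)$, minimizes $Q$ over $\mathbb D_p[\pi]$. The estimator $\widehat B$ is a restricted minimizer for every $\pi$ with $\widehat B\in\mathbb D_p[\pi]$.

\section{Neighbourhood regression}\label{sec:nhbd}

\subsection{Penalized least-squares estimators}
For $y\in\R^n$, $Z\in\R^{n\times p}$ and a set $S$ of indices, consider the problem
\begin{equation}\label{eq:pls}
\text{minimize }\ \tfrac12\norm{y-Z\theta}_n^2+\rho(\theta)\ \text{ subject to }\supp(\theta)\subset S.
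\end{equation}
We call it \emph{unrestricted} when $S=\{1,\dots,p\}$. For $S\subset[p]_j$, let $\widehat\beta_j(S)$ solve \eqref{eq:pls} with $y=\x_j$ and $Z=\X$. Let $\beta_j(S)\in\R^p$ be the coefficient vector of the projection of $X_j$ on $(X_k)_{k\in S}$. Since \eqref{eq:score} is a sum over columns, $\widehat\beta_j(\pi)$ and $\widetilde\beta_j(\pi)$ are these two vectors for $S=S_j(\pi)$. Every $S\subset[p]_j$ occurs for some $\pi$.

The population normal equations show that $v=e_j-\beta_j(S)$ satisfies
\begin{equation}\label{eq:normal}
(\Sigma v)_k=0\quad(k\in S),\qquad 0<\norm v_\Sigma\le\sigma.
\end{equation}

\subsection{Model selection exponents}
Let $\tau(\theta)$ be the least modulus of a nonzero entry of $\theta$, with $\tau(0)=\infty$. Put
\[
d=\max_{j,S}\norm{\beta_j(S)}_0,\qquad \tau_*=\min_{j,S}\tau(\beta_j(S)),
\]
and let $N$ be the number of distinct pairs $(j,\beta_j(S))$.

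For fixed $Z$, let $y=Z\theta+\mathbf w$ with $\mathbf w\sim\mathcal N_n(0,\omega^2I)$. Define $\exp\{-\Phi_\lambda(Z,\theta,\omega^2)\}$ to be the probability that some solution of the unrestricted problem has support different from $\supp(\theta)$. The \emph{model selection exponent} of AAZ is
\[
\Psi_\lambda(Z,\Sigma)=\inf\big\{\Phi_\lambda(Z,\theta,\omega^2):\ 0<\omega\le\sigma,\ \norm\theta_0\le d,\ \tau(\theta)\ge\tau_*\big\}.
\]

\section{Uniform control}\label{sec:results}

\subsection{Assumptions}
\begin{condition}\label{c:pd}
$\Sigma$ is positive definite.
\end{condition}

\begin{condition}\label{c:pen}
The function $\rho$ is concave and nondecreasing on $[0,\infty)$, with $\rho(0)=0$ and $0<\rho'(0+)<\infty$. For some $a_0,a_1>0$ not depending on $\lambda$, we have $\rho(x)\ge\min\{a_1\lambda x,\,a_0\lambda^2\}$.
\end{condition}

These are the assumptions of AAZ. (They write $a_0,a_1\ge0$, but a zero value would leave $\rho$ unrelated to $\lambda$.) Condition~\ref{c:pen} covers $\ell_1$, SCAD and the minimax concave penalty (MCP)
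\begin{equation}\label{eq:mcp}
\rho(x)=\frac{\gamma\lambda^2}2-\frac{(\gamma\lambda-x)_+^2}{2\gamma},
\end{equation}
for which $\rho'(0+)=\lambda$, $a_1=1/2$ and $a_0=\gamma/2$. Like AAZ, we assume throughout that the minimum in \eqref{eq:pls} is always attained. This is automatic under Condition~\ref{c:pen} (Appendix~\ref{app:exist}).

\subsection{Support recovery}
\begin{thm}\label{thm:supp}
Under Condition~\ref{c:pd}, for any separable regularizer,
\begin{equation}\label{eq:supp}
\pr\Big(\supp\widehat B(\pi)=\supp\widetilde B(\pi)\text{ for all }\pi\Big)\ge1-N\,\E e^{-\Psi_\lambda(\X,\Sigma)}.
\end{equation}
Moreover $N\le p\sum_{i=0}^d\binom{p-1}i\le p^{d+1}$.
\end{thm}

AAZ (Section 4.2) print $p\binom pd$ in place of $N$. Their proof bounds the number of supports of size \emph{at most} $d$ by $\binom pd$; with that count repaired, it yields \eqref{eq:supp}. Their applications need only the bound $p^{d+1}$ and are unaffected. The printed inequality cannot be proved as it stands:

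\begin{prop}\label{prop:counter}
There are $n$, $\Sigma\succ0$ and an MCP for which the probability in \eqref{eq:supp} is less than $0.01$, while $1-p\binom pd\E e^{-\Psi_\lambda(\X,\Sigma)}>0.99$.
\end{prop}

For sparse models the change is negligible. We have $N\le p\binom pd$ when $d\le1$, and
\begin{equation}\label{eq:count}
N\le p\binom pd\Big(1+\frac{d^2}{p(p-2d)}\Big)\qquad\text{when }d<p/2.
\end{equation}
See Appendices~\ref{app:count} and~\ref{app:counter}. The example has $d=p-2$, and we do not know whether the last factor in \eqref{eq:count} can be dropped when $2\le d<p/2$.

\subsection{Deviation bounds}
\begin{thm}\label{thm:dev}
Assume Conditions~\ref{c:pd} and~\ref{c:pen}, and suppose that
\begin{align}
n&\ge2^{19}\,\frac{\sigma^2}r\,(d+1)\log p,\label{eq:n}\\
\lambda&\ge\max\Big\{\frac{112\sigma^2}{a_1},\frac{56\sigma}{\sqrt{a_0}}\Big\}\sqrt{\frac{(d+1)\log p}n}.\label{eq:lam}
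\end{align}
Then with probability at least $1-2p^{-2(d+1)}$, for all $\pi$, all $j$ and $q=1,2$,
\begin{align*}
\norm{\widehat\beta_j(\pi)-\widetilde\beta_j(\pi)}_q&\le320\,\frac{\rho'(0+)}r\,\norm{\widetilde\beta_j(\pi)}_0^{1/q},\\
\norm{\widehat B(\pi)-\widetilde B(\pi)}_q&\le320\,\frac{\rho'(0+)}r\,\norm{\widetilde B(\pi)}_0^{1/q}.
\end{align*}
\end{thm}

\subsection{Discussion}
Theorem~\ref{thm:dev} is the theorem of AAZ (Section 4.3) with explicit constants, which we have not optimized. Its failure probability is within their bound of the form $c_1\exp(-c_2\min\{n,(d+1)\log p\})$.

They write $d$ for $d+1$ in \eqref{eq:n}. This only changes the constant, except for diagonal $\Sigma$, where their requirement on $n$ would be empty. Some requirement is needed there too if the constants are to be free of $p$. For $\Sigma=I$, fixed $n$ and $p\to\infty$, the largest $|\ip{\x_j,\x_k}_n|$ with $j\ne k$ grows like $\log p$, so the lasso with $\lambda\asymp\sqrt{\log p/n}$ selects false edges.

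\section{Applications}\label{sec:app}

AAZ obtain their guarantee for \eqref{eq:est} by inserting a known bound on $\Psi_\lambda$ for the MCP into the support theorem. We obtain it directly.

\begin{thm}\label{thm:mcp}
Assume Condition~\ref{c:pd} and \eqref{eq:n}. Let $\rho$ be the MCP with
\[
\gamma>\frac8r,\qquad
\lambda\ge\max\Big\{224\sigma^2,\frac{56\sigma}{\sqrt r}\Big\}\sqrt{\frac{(d+1)\log p}n},\qquad
\tau_*>(1+\gamma)\lambda.
\]
With probability at least $1-2p^{-2(d+1)}$, the bounds of Theorem~\ref{thm:dev} hold and $\supp\widehat B(\pi)=\supp\widetilde B(\pi)$ for all $\pi$. In particular, $\supp\widehat B=\supp\widetilde B(\widehat\pi)$ whenever $\widehat B\in\mathbb D_p[\widehat\pi]$.
\end{thm}

\section{Comparison}\label{sec:comp}

For support recovery, AAZ define invariant sets, prove that they are closed under unions, pass to maximal sets, condition on the corresponding submatrices, and enlarge these to the full design. The coupling in Section~\ref{sec:pf-supp} reaches the full design in one step.

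For the deviation bounds, AAZ recast a Gaussian width condition as a selection event and repeat the lattice argument for it. The bound on the resulting exponent is stated without proof, with a pointer to \citet{zz}. They also develop a calculus of generalized restricted eigenvalues, which ends in a theorem of \citet{rwy}. Lemmas~\ref{lem:conc}--\ref{lem:noise} replace all of this, including the omitted proof. We do not revisit their further applications on sparsity, oracle inequalities and minimum-trace DAGs.

\section{Discussions}\label{sec:disc}

\subsection{The $\ell_0$ case}
Finiteness of $\rho'(0+)$ is used only after \eqref{eq:fixed}. If instead $\rho\le\bar a\lambda^2$, as for the $\ell_0$ penalty, then \eqref{eq:fixed} gives Theorem~\ref{thm:dev} with $40\lambda\sqrt{\bar a/r}$ in place of $320\rho'(0+)/r$.

\subsection{Subgaussian data}
AAZ (Section 7.3) note that, outside the Gaussian case, residuals need not be independent of the candidate parents. Our proofs of Theorems~\ref{thm:dev} and~\ref{thm:mcp} use only the orthogonality \eqref{eq:normal}. Suppose $X$ is centred and $\norm{u^\top X}_{\psi_2}\le K\norm u_\Sigma$ for all $u$. Then \eqref{eq:ds} holds for the whitened submatrices with its right side multiplied by $CK^2$, for a universal $C$ \citep[Theorem 4.6.1]{versh}. Both theorems therefore remain true with $n/(CK^2)^2$ in place of $n$ in their hypotheses.

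\section{Proofs}\label{sec:proofs}

\subsection{Support recovery}\label{sec:pf-supp}

\begin{proof}[Proof of Theorem~\ref{thm:supp}]
Fix one of the $N$ pairs $(j,\beta)$. Put $v=e_j-\beta$, $\omega=\norm v_\Sigma$, $g=\Sigma v/\omega^2$ and $\eps=\X v$. The matrix $\X-\eps g^\top$ is jointly Gaussian with $\eps$ and uncorrelated with it, hence independent of it. Let $\eps'$ be a copy of $\eps$ independent of $\X$, and set
\[
\Z=(\X-\eps g^\top)+\eps'g^\top.
\]
Then $\Z$ has the law of $\X$ and is independent of $\eps\sim\mathcal N_n(0,\omega^2I)$.

For every $S$ with $\beta_j(S)=\beta$, \eqref{eq:normal} shows that $g$ vanishes on $S$, so $\Z$ and $\X$ have the same columns in $S$. Thus $\x_j=\Z\beta+\eps$, and $\widehat\beta_j(S)$ solves the $S$-restricted regression of $\x_j$ on $\Z$.

Outside an event of probability $\E e^{-\Phi_\lambda(\Z,\beta,\omega^2)}\le\E e^{-\Psi_\lambda(\X,\Sigma)}$, every solution of the unrestricted regression of $\x_j$ on $\Z$ has support $\supp(\beta)$. Such a solution is feasible for each of the sets $S$ above, so restriction to $S$ does not change the minimum value. Hence each $\widehat\beta_j(S)$ is itself an unrestricted solution and has support $\supp(\beta)$.

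A union bound over the $N$ pairs gives \eqref{eq:supp}. Finally, $\beta=\beta_j(\supp\beta)$ is determined by $j$ and a subset of $[p]_j$ of size at most $d$. So $N/p\le\sum_{i\le d}\binom{p-1}i\le\sum_{i\le d}\binom di(p-1)^i=p^d$.
\end{proof}

\subsection{Deviation bounds}

We use the following fact \citep[Theorem II.13]{ds}. If $G$ is an $n\times k$ matrix of independent standard normals and $t>0$, then with probability at least $1-2e^{-t^2/2}$,
\begin{equation}\label{eq:ds}
\big|\norm{Gz}_2-\sqrt n\big|\le\sqrt k+t\quad\text{for all unit vectors }z.
\end{equation}
(For $k>n$ the lower bound is vacuous and the upper bound follows by transposing.) Put
\[
\delta(k)=4\sqrt{\frac{(k+d+1)\log p}n},\qquad
\eta=28\sqrt{\frac{(d+1)\log p}n}.
\]

\begin{lemma}\label{lem:conc}
With probability at least $1-2p^{-2(d+1)}$,
\begin{equation}\label{eq:event}
\big|\norm{\X u}_n-\norm u_\Sigma\big|\le\delta(\norm u_0)\,\norm u_\Sigma\quad\text{for all }u\in\R^p.
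\end{equation}
\end{lemma}

\begin{proof}
For each set $A$ of $k\ge1$ columns, apply \eqref{eq:ds} to $\X_A\Sigma_{AA}^{-1/2}$ with $t^2=4(k+d+1)\log p$. Then $\sqrt k+t\le2t=\sqrt n\,\delta(k)$. The failure probabilities sum to at most $\sum_{k\ge1}2p^kp^{-2(k+d+1)}\le2p^{-2(d+1)}$.
\end{proof}

For the rest of this section, \emph{$\X$ is a fixed matrix satisfying \eqref{eq:event}}, and \eqref{eq:n} holds. Expectations refer only to auxiliary randomness. Let $m=\lfloor n/(128\log p)\rfloor$. Then $m\ge4000(d+1)\sigma^2/r$ and $\delta(m)\le1/2$, so
\begin{equation}\label{eq:sparse}
\tfrac12\norm u_\Sigma\le\norm{\X u}_n\le2\norm u_\Sigma\quad\text{if }\norm u_0\le m.
\end{equation}
In particular $\norm{\x_k}_n\le2\sigma$ for all $k$. The next two lemmas extend bounds for sparse vectors to all vectors by averaging.

\begin{lemma}\label{lem:curv}
For all $u\in\R^p$,
\[
\norm{\X u}_n^2\ge\frac r4\norm u_2^2-\frac r{1000(d+1)}\norm u_1^2.
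\]
\end{lemma}

\begin{proof}
Let $u\ne0$. Let $U$ be the average of $m$ independent vectors, each equal to $\norm u_1\operatorname{sign}(u_k)e_k$ with probability $|u_k|/\norm u_1$. Then $\E U=u$ and $\norm U_0\le m$. Jensen's inequality, \eqref{eq:sparse} and a variance computation give
\[
\frac r4\norm u_2^2\le\frac r4\E\norm U_2^2\le\E\norm{\X U}_n^2\le\norm{\X u}_n^2+\frac{4\sigma^2}m\norm u_1^2.\qedhere
\]
\end{proof}

From Condition~\ref{c:pen} we shall use that $\rho$ is subadditive and that, by concavity and monotonicity,
\begin{equation}\label{eq:cap}
\rho(x)\ge\rho(t)\min\{1,x/t\}\qquad(x\ge0,\ t>0).
\end{equation}
Also, \eqref{eq:lam} implies $\rho(\eta)\ge\min\{a_1\lambda\eta,a_0\lambda^2\}\ge4\sigma^2\eta^2$.

\begin{lemma}\label{lem:noise}
Let $S\subset[p]_j$ and $\eps=\x_j-\X\beta_j(S)$. For all $u$ supported in $S$,
\begin{equation}\label{eq:angle}
|\ip{\eps,\X u}_n|\le\sigma\eta\,\Big\lceil\frac{\norm u_0}{d+1}\Big\rceil^{1/2}\norm{\X u}_n.
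\end{equation}
Under Condition~\ref{c:pen} and \eqref{eq:lam}, also
\begin{equation}\label{eq:null}
\ip{\eps,\X u}_n\le\tfrac14\norm{\X u}_n^2+\tfrac12\rho(u).
\end{equation}
\end{lemma}

\begin{proof}
Let $u\ne0$, $v=e_j-\beta_j(S)$ and $\delta=\delta(\norm u_0+d+1)$. Since $4\sqrt{48}<28$, we have $4\delta\le\eta\lceil\norm u_0/(d+1)\rceil^{1/2}$. For \eqref{eq:angle} it thus suffices to show that $|\ip{\X v,\X u}_n|\le4\sigma\delta\norm{\X u}_n$.

If $\delta>1/2$, this is Cauchy--Schwarz, as $\norm{\X v}_n\le2\sigma$ by \eqref{eq:sparse}. If $\delta\le1/2$, rescale $u$ so that $\norm u_\Sigma=\norm v_\Sigma=:\omega$. By \eqref{eq:normal}, $\norm{v\pm u}_\Sigma^2=2\omega^2$. Polarization and \eqref{eq:event} give
\[
|\ip{\X v,\X u}_n|\le\frac{2\omega^2}4\big[(1+\delta)^2-(1-\delta)^2\big]=2\delta\omega^2\le4\sigma\delta\norm{\X u}_n,
\]
because $\omega\le\sigma$ and $\omega\le2\norm{\X u}_n$.

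For \eqref{eq:null}, put $\alpha_k=\min\{1,|u_k|/\eta\}$. Independently over $k$, let $U_k=u_k/\alpha_k$ with probability $\alpha_k$, and $U_k=0$ otherwise. Then $U$ is supported in $S$, $\E U=u$, $\E\norm U_0=\sum_k\alpha_k$ and $\operatorname{var}(U_k)\le\eta^2\alpha_k$. By \eqref{eq:angle},
\[
\ip{\eps,\X U}_n\le\sigma\eta\norm U_0^{1/2}\norm{\X U}_n\le\tfrac14\norm{\X U}_n^2+\sigma^2\eta^2\norm U_0.
\]
Take expectations and use $\E\norm{\X U}_n^2\le\norm{\X u}_n^2+4\sigma^2\eta^2\sum_k\alpha_k$. This gives
\[
\ip{\eps,\X u}_n\le\tfrac14\norm{\X u}_n^2+2\sigma^2\eta^2\sum_k\alpha_k.
\]
By \eqref{eq:cap}, $\rho(u)\ge\rho(\eta)\sum_k\alpha_k\ge4\sigma^2\eta^2\sum_k\alpha_k$, and \eqref{eq:null} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dev}]
Fix $j$ and $S\subset[p]_j$. Write $\beta=\beta_j(S)$, $T=\supp(\beta)$, $s=|T|$ and $u=\widehat\beta_j(S)-\beta$, and suppose $u\ne0$. Optimality and subadditivity give
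\[
\tfrac12\norm{\X u}_n^2-\ip{\eps,\X u}_n\le\rho(\beta)-\rho(\beta+u)\le2\rho(u_T)-\rho(u).
\]
Together with \eqref{eq:null}, this yields $\frac12\norm{\X u}_n^2+\rho(u)\le4\rho(u_T)$. As $\rho(u)>0$, it follows that $s\ge1$.

Put $t=\norm u_2/\sqrt s$. Jensen's inequality gives $\rho(u_T)\le s\rho(\norm{u_T}_1/s)\le s\rho(t)$, so
\begin{equation}\label{eq:basic}
\tfrac12\norm{\X u}_n^2+\rho(u)\le4s\rho(t).
\end{equation}
Every $x\ge0$ satisfies $x\le t\min\{1,x/t\}+x^2/t$. Summing over the entries of $u$ and using \eqref{eq:cap} and \eqref{eq:basic}, we get
\[
\norm u_1\le t\,\frac{\rho(u)}{\rho(t)}+\frac{\norm u_2^2}t\le5st.
\]
Since $s\le d$, Lemma~\ref{lem:curv} now gives $\norm{\X u}_n^2\ge(\frac14-\frac1{40})rst^2\ge rst^2/8$. Returning to \eqref{eq:basic}, we conclude that
\begin{equation}\label{eq:fixed}
rt^2\le64\rho(t),\qquad\norm u_2=\sqrt s\,t,\qquad\norm u_1\le5st.
\end{equation}
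Concavity gives $\rho(t)\le\rho'(0+)t$, so $t\le64\rho'(0+)/r$. This proves the column bounds. Summing their $q$th powers over $j$ proves the matrix bounds.
\end{proof}

\subsection{Score-based learning}

\begin{proof}[Proof of Theorem~\ref{thm:mcp}]
The hypotheses say that $\lambda\ge8\sigma^2\eta$ and $\lambda\ge2\sigma\eta/\sqrt r$. They imply \eqref{eq:lam}, because $a_0=\gamma/2>4/\sigma^2$. Fix $j$ and $S$, with $\beta$, $T$ and $\eps$ as above.

Let $\beta+h$ be the least-squares fit of $\x_j$ on the columns in $T$, and let $w=\eps-\X h$ be its residual, which is orthogonal to those columns. Then $\norm{\X h}_n^2=\ip{\eps,\X h}_n$, so \eqref{eq:angle} gives $\norm{\X h}_n\le\sigma\eta$. By \eqref{eq:sparse} and \eqref{eq:angle},
\[
\norm h_2\le\frac{2\sigma\eta}{\sqrt r}\le\lambda,\qquad
|\ip{w,\x_k}_n|\le2\sigma\eta\norm{\x_k}_n\le\frac\lambda2\quad(k\in S).
\]
In particular, all entries of $\beta+h$ in $T$ exceed $\gamma\lambda$ in modulus.

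Let $u=\widehat\beta_j(S)-(\beta+h)$. From \eqref{eq:mcp}, coordinate by coordinate,
\[
\rho(\beta+h+u)-\rho(\beta+h)\ge\lambda\norm{u_{T^c}}_1-\frac{\norm u_2^2}{2\gamma}.
\]
Also $\ip{w,\X u}_n\le\frac\lambda2\norm{u_{T^c}}_1$. Optimality of $\widehat\beta_j(S)$ therefore yields
\[
\norm{\X u}_n^2+\lambda\norm{u_{T^c}}_1\le\norm u_2^2/\gamma.
\]
Theorem~\ref{thm:dev} gives $\norm{u_{T^c}}_1\le\norm{\widehat\beta_j(S)-\beta}_1\le320\lambda d/r$. Hence
\[
\norm u_1^2\le2d\norm u_2^2+640(\lambda d/r)\norm{u_{T^c}}_1,
\]
and Lemma~\ref{lem:curv} gives $\norm{\X u}_n^2+\lambda\norm{u_{T^c}}_1\ge r\norm u_2^2/8$. As $\gamma>8/r$, we must have $u=0$. Thus $\widehat\beta_j(S)=\beta+h$, which has support $T$.
\end{proof}

\appendix

\section{Proofs of technical results}

\subsection{Existence of minimizers}\label{app:exist}
Let $\rho$ be concave and nondecreasing with $\rho(0)=0$. If the columns of $Z$ in $\supp(\theta)$ are dependent, move $\theta$ along a null vector supported there, without changing any sign. On the resulting segment or half-line the loss is constant, and the penalty is concave and nonnegative. The objective is therefore least at an endpoint, where the support is smaller. So it suffices to minimize over the finitely many coordinate subspaces on which $Z$ is injective. On each of them the objective is coercive and lower semicontinuous.

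\subsection{Proof of \eqref{eq:count}}\label{app:count}
Pascal's rule gives $\sum_{i\le d}\binom{p-1}i=\binom pd+\binom p{d-2}+\cdots$, which is a single term if $d\le1$. For $d<p/2$, each term is at most $d^2/(p-d)^2$ times the one before. Summing the geometric series gives \eqref{eq:count}.

\subsection{Proof of Proposition~\ref{prop:counter}}\label{app:counter}
Let $G_0,\dots,G_\ell,W$ be independent standard normals, and set
\[
Y=\frac1{\sqrt2}\Big(G_0+\frac1{\sqrt\ell}\sum_{i=1}^\ell G_i\Big),\qquad X=(G_1,\dots,G_\ell,W,Y).
\]
Then $p=\ell+2$, $d=\ell$, $\sigma=1$, $\tau_*>0$ and $r=1-2^{-1/2}>1/4$. Take the MCP with $\gamma=4$ and $\lambda=z/\sqrt n$, where $z=\sqrt\ell/4$. We first let $n\to\infty$ with $\ell$ fixed.

With probability tending to one, $\X^\top\X/n\succ I/4$ and all $\norm{\x_k}_n\le2$. On this event every problem \eqref{eq:pls} with design $\X$ is strictly convex. Consider $y=\X\theta+w$ with $T=\supp(\theta)\subset S$, and let $P_T$ project onto the span of the columns in $T$. Suppose that the least-squares coefficients on $T$ all exceed $4\lambda$ in modulus. The least-squares fit is then the unique solution of the $T$-restricted problem. By the first-order conditions, the $S$-restricted solution has support $T$ if and only if
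\begin{equation}\label{eq:kkt}
n^{-1/2}\,|\x_k^\top(I-P_T)w|\le z\quad\text{for all }k\in S\setminus T.
\end{equation}

\emph{The exponent.} In the regressions defining $\Psi_\lambda$, the least-squares errors are, given $\X$, centred normal with variance at most $4/n$. So the supposition holds with conditional probability $1-o(1)$, uniformly in $\theta$ and $\omega$. Each statistic in \eqref{eq:kkt} is the modulus of a centred normal with variance at most $4$. Since $\binom pd=\binom p2$,
\[
\limsup_{n\to\infty}\;p\binom pd\E e^{-\Psi_\lambda(\X,\Sigma)}\le\frac{p^3}2\cdot2pe^{-z^2/8}=(\ell+2)^4e^{-\ell/128}.
\]

\emph{The neighbourhoods.} For each $T\subset\{1,\dots,\ell\}$, regress $Y$ on $W$ and $(G_i)_{i\in T}$. The true support is $T$, and the noise is the sample vector $\mathbf w_T$ of $(G_0+\ell^{-1/2}\sum_{i\ge1,\,i\notin T}G_i)/\sqrt2$. The supposition again holds with probability tending to one. Write $\mathbf W$ and $\mathbf G_i$ for the sample vectors of $W$ and $G_i$. We have $\mathbf W^\top P_T\mathbf w_T=O_P(1)$, and the variables $n^{-1/2}\mathbf W^\top\mathbf G_i$ converge jointly in law to independent standard normals $\xi_i$. Hence
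\[
\max_T\,n^{-1/2}\,\mathbf W^\top(I-P_T)\mathbf w_T\ \xrightarrow{\ \mathrm{law}\ }\ V_\ell:=\frac1{\sqrt2}\Big(\xi_0+\frac1{\sqrt\ell}\sum_{i=1}^\ell(\xi_i)_+\Big).
\]
By \eqref{eq:kkt}, the probability that some neighbourhood fails has limit inferior at least $\pr(V_\ell>\sqrt\ell/4)$.

Now let $\ell\to\infty$. By the law of large numbers, $V_\ell/\sqrt\ell\to1/(2\sqrt\pi)>1/4$ in probability. So $\pr(V_\ell>\sqrt\ell/4)\to1$, while $(\ell+2)^4e^{-\ell/128}\to0$. Choosing $\ell$ large and then $n$ large proves the proposition.\qed

\begin{thebibliography}{99}

\bibitem[Amini et~al.(2017)]{lattice}
A.~A. Amini, B.~Aragam and Q.~Zhou. The neighborhood lattice for encoding partial correlations in a Hilbert space. arXiv:1711.00991, 2017.

\bibitem[Aragam et~al.(2015)]{aaz}
B.~Aragam, A.~A. Amini and Q.~Zhou. Learning directed acyclic graphs with penalized neighbourhood regression. arXiv:1511.08963, 2015.

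\bibitem[Aragam et~al.(2019)]{aaz19}
B.~Aragam, A.~A. Amini and Q.~Zhou. Globally optimal score-based learning of directed acyclic graphs in high-dimensions. \emph{Advances in Neural Information Processing Systems} 32, 2019.

\bibitem[Davidson and Szarek(2001)]{ds}
K.~R. Davidson and S.~J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, vol.~I, 317--366, 2001.

\bibitem[Dey et~al.(2017)]{dey}
S.~S. Dey, R.~Mazumder, M.~Molinaro and G.~Wang. Sparse principal component analysis and its $\ell_1$-relaxation. arXiv:1712.00800, 2017.

\bibitem[Feng and Zhang(2017)]{fz}
L.~Feng and C.-H. Zhang. Sorted concave penalized regression. arXiv:1712.09941, 2017.

\bibitem[Kuchibhotla et~al.(2018)]{kuch}
A.~K. Kuchibhotla, L.~D. Brown, A.~Buja, E.~I. George and L.~Zhao. Uniform-in-submodel bounds for linear regression in a model free framework. arXiv:1802.05801, 2018.

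\bibitem[Le~Thi et~al.(2014)]{lethi}
H.~A. Le~Thi, T.~Pham Dinh, H.~M. Le and X.~T. Vo. DC approximation approaches for sparse optimization. arXiv:1407.0286, 2014.

\bibitem[Loh and Wainwright(2015)]{lw}
P.-L. Loh and M.~J. Wainwright. Regularized $M$-estimators with nonconvexity: statistical and algorithmic theory for local optima. \emph{J. Mach. Learn. Res.} 16:559--616, 2015.

\bibitem[Oliveira(2013)]{oliveira}
R.~I. Oliveira. The lower tail of random quadratic forms, with applications to ordinary least squares and restricted eigenvalue properties. arXiv:1312.2903, 2013.

\bibitem[Raskutti et~al.(2010)]{rwy}
G.~Raskutti, M.~J. Wainwright and B.~Yu. Restricted eigenvalue properties for correlated Gaussian designs. \emph{J. Mach. Learn. Res.} 11:2241--2259, 2010.

\bibitem[Shin et~al.(2026)]{shin}
D.~Shin, B.~Kang, I.~Lee and G.~Park. Hold-out scoring for efficient Gaussian DAG learning. arXiv:2610.02785, 2026.

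\bibitem[Soubies et~al.(2017)]{soubies}
E.~Soubies, L.~Blanc-F\'eraud and G.~Aubert. A unified view of exact continuous penalties for $\ell_2$-$\ell_0$ minimization. \emph{SIAM J. Optim.} 27:2034--2060, 2017.

\bibitem[van~de Geer and B\"uhlmann(2013)]{vdgb}
S.~van~de Geer and P.~B\"uhlmann. $\ell_0$-penalized maximum likelihood for sparse directed acyclic graphs. \emph{Ann. Statist.} 41:536--567, 2013.

\bibitem[Vershynin(2018)]{versh}
R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[Zhang(2010)]{zhang}
C.-H. Zhang. Nearly unbiased variable selection under minimax concave penalty. \emph{Ann. Statist.} 38:894--942, 2010.

\bibitem[Zhang and Zhang(2012)]{zz}
C.-H. Zhang and T.~Zhang. A general theory of concave regularization for high-dimensional sparse estimation problems. \emph{Statist. Sci.} 27:576--593, 2012.

\end{thebibliography}

\end{document}
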